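\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Symmetric chains and positive $\sltwo$ actions]{Symmetric chain decomposition is NP-complete for posets with a positive $\sltwo$ action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young's lattice $L(m,n)$ and the quotients of the Boolean lattice carry $\sltwo$ actions in which the raising operator has a positive weight on each covering relation and the lowering operator is its transpose. We show that such an action does not force a symmetric chain decomposition, even a fractional one. In fact, deciding whether a poset has a symmetric chain decomposition is NP-complete, and remains so for self-dual posets with such an action.
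\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Positive $\sltwo$ actions on posets}

Let $P$ be a finite graded poset. We label its ranks symmetrically,
$$P = P_{-L} \sqcup P_{-L+2} \sqcup \dots \sqcup P_L,$$
so that each covering relation $x \lessdot y$ goes from some $P_h$ to $P_{h+2}$. A {\bf symmetric chain} is a chain $x_{-k} \lessdot x_{-k+2} \lessdot \dots \lessdot x_k$ with $x_h \in P_h$. A {\bf symmetric chain decomposition} is a partition of $P$ into symmetric chains. The first example is the decomposition of a product of chains found in \cite{BTK}.

Let $H$ be the operator on $\R^P$ which multiplies $V_h := \R^{P_h}$ by $h$. A {\bf positive $\sltwo$ action} on $P$ is a real matrix $E = (E_{yx})_{x,y \in P}$ such that
\begin{enumerate}
\item $E_{yx} > 0$ if $x \lessdot y$, and $E_{yx} = 0$ otherwise;
\item $EF - FE = H$, where $F = E^\T$ is the transpose.
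\end{enumerate}
Thus $\R^P$ is a unitary representation of $\sltwo$ with orthonormal basis $P$, and both $E$ and $F$ follow the Hasse diagram.

The up operator of the Boolean lattice $B_n$ is a positive action. Restricting it to normalized orbit sums gives one on $B_n/G$ for every $G \subset S_n$. This includes the lattice $L(m,n)$ of partitions inside a rectangle. The lattice $M(n)$ of partitions with distinct parts of size at most $n$ also has a positive action, coming from a spin representation. By Proctor's theorem \cite{P}, a poset with a positive action is {\bf Peck}, that is, rank symmetric, rank unimodal and strongly Sperner.

The representation $\R^P$ is a sum of irreducibles, each of which has the shape of a symmetric chain. Can one always find a decomposition of this shape in the poset itself?

\subsection{Earlier work}

Stanley's conjecture \cite{S} that $L(m,n)$ has a symmetric chain decomposition is a special case of this question. So is the conjecture of Canfield and Mason \cite{CM} on $B_n/G$. Explicit decompositions of $L(m,n)$ have been found for $m \le 6$; see \cite{W} and its references.

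Two general facts are due to Griggs. A rank symmetric, rank unimodal poset with the LYM property has a symmetric chain decomposition \cite{G1}, while a Peck poset need not have one \cite{G2}. Recently Harman, Rosas, Troutman and Wu \cite{HRTW} posed the problem of characterizing algebraically the posets with a symmetric chain decomposition. They conjecture that the answer is the existence of what they call a strong $\sltwo$ action, with Young's lattice as the motivating example. They prove special cases and test the conjecture on millions of random Peck posets.

\subsection{The result}

We answer the question above in the negative, and we determine the complexity of the characterization problem.

\begin{Theorem}\label{th:intro}
Deciding whether a graded poset has a symmetric chain decomposition is NP-complete. It remains NP-hard for posets which are promised to be self-dual, to have a least and a greatest element, and to admit a positive $\sltwo$ action.
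\end{Theorem}

The construction also gives a poset with all these properties, and with at most five elements in each rank, which has no symmetric chain decomposition, even fractionally (Corollary \ref{cor:frac}).

This has two consequences for the problem of \cite{HRTW}. Unconditionally, no notion of $\sltwo$ action which includes the positive ones can characterize the posets with a symmetric chain decomposition. Moreover, no characterization of any kind can be tested in polynomial time, unless $\mathrm{P} = \mathrm{NP}$.

We do not decide the conjectures of Stanley and of Canfield and Mason. Our result shows that a proof of either must use more than the positive action and self-duality.

\subsection{The construction}

In most of our poset, consecutive ranks have the same size and the matrix of $E$ between them is triangular. A triangular matrix supports only one perfect matching, so the chains have no choice of route. The irreducible summands of $\R^P$ are not confined in this way. If we vary the order in which the matrices are triangular, then a summand slowly rotates. We use this to make a summand begin and end in two places which the chains can join only by crossing a prescribed network.

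The passage from one rank to the next is a step of the Cholesky form of Rutishauser's LR algorithm \cite{R}. For small steps it approximates a Toda flow, in the spirit of \cite{Sy}. The last part of the reduction is a variant of the usual encoding of satisfiability by disjoint paths \cite{EIS}.

\section{Posets from networks}

In this section we attach a poset $P(\Gamma)$ to a network $\Gamma$ and state its two properties (Theorem \ref{th:main}).

\subsection{Networks}

A {\bf network} is a finite acyclic directed graph $\Gamma$ with $2r \ge 2$ distinct vertices $a_1, \dots, a_r, z_1, \dots, z_r$, called {\bf terminals}, such that no arc enters any $a_g$. It is {\bf splittable} if $\{1, \dots, r\}$ can be divided into two classes, possibly empty, such that within each class there are pairwise vertex-disjoint directed paths from $a_g$ to $z_g$.

\subsection{Wires and switches}\label{sec:wires}

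Let $I_0$ consist of the vertices of $\Gamma$, the arcs of $\Gamma$, and new symbols $t_1, \dots, t_r$. The set of {\bf wires} is
$$I = I_0 \sqcup \{ \bar{\imath} : i \in I_0 \text{ is not a terminal} \} \sqcup \{ * \}.$$
Put $n = |I| \ge 5$. Let $\pi$ be the involution of $I$ which exchanges $a_g$ with $z_g$, exchanges $i$ with $\bar{\imath}$, and fixes $*$. Then $I_0 \cap \pi(I_0)$ is the set of terminals.

A {\bf switch} is a pair $\{v,e\}$ of wires, where $e$ is an arc and $v$ is one of its ends. We list the switches as $S_1, \dots, S_p$ by going through the vertices $v$ in a topological order. At each $v$ we list first the switches of the arcs entering $v$, and then those of the arcs leaving $v$. Note that $p \le 2n$.

\subsection{The poset}\label{sec:poset}

Let $C_0$ be a large absolute integer constant, to be fixed in section \ref{sec:action}. Put
$$m = C_0 n^3, \qquad K = 6m^2, \qquad L = K + 4nm, \qquad h_1 = 2(p+6m).$$
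Then $K$ and $L$ are even and $h_1 \le K - 2r$. From now on all ranks $h$ are even.

For $0 \le h < K$ we choose an ordered partition $\B_h$ of $I$ into {\bf blocks}. There are three phases.
\begin{enumerate}
\item {\bf Switching}, $0 \le h < 2p$. Write $h = 2(p-j)$. One block is $S_j$ and the others are singletons. They are ordered so that $\{\bar t_g\}$ and $\{t_g\}$ are adjacent for every $g$.

\item {\bf Rotating}, $2p \le h < h_1$. All blocks are singletons, so $\B_h$ is a total order. Divide $I$ into groups, namely the triples $T_g = (\bar t_g, t_g, a_g)$ and the remaining single wires, and fix an order of the groups. Number the wires in each triple $1,2,3$ as listed. We obtain six total orders by taking the groups in the fixed order or in its reverse, and arranging all triples as $123$, all as $231$, or all as $312$. We run through these six orders $m$ times.

\item {\bf Waiting}, $h_1 \le h < K$. The blocks are the pairs $\{t_g, a_g\}$ and singletons. When $h = K-2g$ the block $\{t_g,a_g\}$ comes first.
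\end{enumerate}
Any remaining choices of order are made by a fixed rule.

For $0 \le h \le K$, let $P_h$ be a copy of $I$ in which $t_g$ and $a_g$ are identified whenever $K - 2g < h$. The partition $\B_h$ descends to both $P_h$ and $P_{h+2}$. For $0 \le h < K$, $x \in P_h$ and $y \in P_{h+2}$, we declare
$$x \lessdot y \quad \Longleftrightarrow \quad \text{the block of $y$ equals or precedes the block of $x$ in $\B_h$.}$$
For $K < h \le L$, let $P_h$ be a single element which covers all of $P_{h-2}$.

For $h > 0$ let $P_{-h}$ be a copy of $P_h$. Let $x \mapsto x^\vee$ be the involution which exchanges these copies and acts on $P_0 = I$ by $\pi$. Whenever $x \lessdot y$ as above, we declare $y^\vee \lessdot x^\vee$.

This defines a self-dual graded poset $P(\Gamma)$ with a least and a greatest element. It has at most $n(L+1) = O(n^7)$ elements and can be written down in polynomial time.

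\subsection{The main theorem and an outline of its proof}

\begin{Theorem}\label{th:main}
Let $\Gamma$ be a network.
\begin{enumerate}
\item The poset $P(\Gamma)$ has a positive $\sltwo$ action.
\item It has a symmetric chain decomposition if and only if $\Gamma$ is splittable.
\end{enumerate}
\end{Theorem}

We prove (1) in section \ref{sec:action}, building the action outwards from rank $0$. It has one summand of highest weight $L$, one of highest weight $K-2g$ for each $g$, and $n-r-1$ of highest weight $K$. The longest summand is responsible for positivity. The summand of highest weight $K-2g$ is supported on $\{\bar t_g, t_g\}$ in rank $0$, and it must be supported on $\{t_g,a_g\}$ when these two wires are identified. The rotating phase moves it from one pair to the other.

We prove (2) in section \ref{sec:chains}. The chain which ends in rank $K-2g$ has to cross $\Gamma$ from $a_g$ to $z_g$, in either the upper or the lower half of the poset.

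\section{Preliminaries}

\subsection{Notation}

We write $|v|$ for the Euclidean norm of a vector and $\|X\|$ for the Frobenius norm of a matrix. Error terms $O(\cdot)$ are measured in these norms. Their implied constants are absolute, and in particular independent of $n$ and $C_0$. We put
$$s_k(h) = \tfrac14 \bigl( (k+1)^2 - (h+1)^2 \bigr).$$
This is the eigenvalue of $FE$ in weight $h$ on the irreducible representation of highest weight $k$. We have $s_k(k) = 0$ and $s_k(h-2) - s_k(h) = h$.

\subsection{Building an action from the middle rank}\label{sec:steps}

Let $P = P(\Gamma)$. Suppose that for some $0 \le h < L$ we have an orthogonal decomposition $V_h = \bigoplus_{k \ge h} V_h^k$. Let $M_h$ be the operator which acts on $V_h^k$ by $s_k(h)$. A {\bf step} is a surjective map $E_h : V_h \to V_{h+2}$ with
$$E_h^\T E_h = M_h,$$
whose matrix entries are positive on covering relations and zero elsewhere.

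A step kills $V_h^h$, and on $V_h^k$ it is $\sqrt{s_k(h)}$ times an isometry. The spaces $V_{h+2}^k := E_h V_h^k$, for $k \ge h+2$, form an orthogonal decomposition of $V_{h+2}$. So it makes sense to take successive steps.

\begin{Lemma}\label{lem:middle}
Suppose that $V_0 = \bigoplus_{0 \le k \le L} V_0^k$ is an orthogonal decomposition into $\pi$-invariant subspaces, and that there are successive steps $E_0, E_2, \dots, E_{L-2}$. Then $P$ has a positive $\sltwo$ action.
\end{Lemma}

\begin{proof}
Put $E_L = 0$, $E_{-2} = \pi E_0^\T$, and $E_{-h-2} = E_h^\T$ for $2 \le h \le L$. The matrix $E = \bigoplus E_h$ has the required signs and zeros. We must check that
$$E_{h-2} E_{h-2}^\T - E_h^\T E_h = h \quad \text{on } V_h.$$
For $h > 0$ the left side acts on $V_h^k$ by $s_k(h-2) - s_k(h) = h$. Replacing $h>0$ by $-h$ exchanges its two terms. For $h = 0$ it equals $\pi M_0 \pi - M_0 = 0$.
\end{proof}

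\subsection{Triangular factorizations}

Let $\B$ be an ordered partition of a finite set. Let $\sgn_\B(i,j)$ be $1$, $0$ or $-1$ according as the block of $i$ precedes, equals or follows that of $j$. For a matrix $D$ define $\Phi_\B(D)$ by
$$\Phi_\B(D)_{ij} = \tfrac12 \bigl( 1 + \sgn_\B(i,j) \bigr) D_{ij}.$$
This matrix is block upper triangular and has norm at most $\|D\|$. If $D$ is symmetric, then $\Phi_\B(D) + \Phi_\B(D)^\T = D$.

\begin{Lemma}\label{lem:small}
Let $D$ be symmetric with $\|D\| \le 1/8$. There is an invertible block upper triangular matrix $R$, depending continuously on $D$, such that
$$R^\T R = 1 + D \quad \text{and} \quad \|R - 1 - \Phi_\B(D)\| \le 4 \|D\|^2.$$
\end{Lemma}

\begin{proof}
The map $X \mapsto \Phi_\B(D - X^\T X)$ preserves the ball $\|X\| \le 1/4$ and has Lipschitz constant at most $1/2$ there. So it has a unique fixed point $X$ in this ball, which depends continuously on $D$. We have $X + X^\T + X^\T X = D$. Also $\|X\| \le \|D\| + \|X\|/4$, so $\|X\| \le 2\|D\|$. Take $R = 1+X$.
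\end{proof}

\begin{Lemma}\label{lem:support}
Let $R$ be invertible and block upper triangular. If an eigenvector $c$ of $R^\T R$ is supported on a union of consecutive blocks, then $Rc$ is supported on the same union.
\end{Lemma}

\begin{proof}
Since $R$ is block upper triangular, $Rc$ vanishes on the later blocks. It is also a multiple of $(R^\T)^{-1} c$, so it vanishes on the earlier blocks.
\end{proof}

\begin{Lemma}\label{lem:rankone}
Let $s, \tau > 0$ and let $w$ be a vector with positive entries. Then $s \cdot 1 + \tau w w^\T = R^\T R$ for an upper triangular matrix $R$ with $R_{ij} > 0$ for $i < j$ and $R_{ii} > \sqrt{s}$.
\end{Lemma}

\begin{proof}
Put $R_{11} = (s + \tau w_1^2)^{1/2}$ and $R_{1j} = \tau w_1 w_j / R_{11}$ for $j>1$. It remains to factor the Schur complement. This is $s \cdot 1 + \tau' w' w'^\T$, where $w'$ is $w$ without its first entry and $\tau' = \tau s/(s + \tau w_1^2) > 0$. We conclude by induction.
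\end{proof}

\subsection{The Poincar\'e--Miranda theorem}\label{sec:miranda}

We will use the following theorem \cite{M}. Let $f_1, \dots, f_r$ be continuous real functions on a cube $[a,b]^r$. Suppose that for each $g$, the function $f_g$ is negative where the $g$th coordinate is $a$ and positive where it is $b$. Then $f_1, \dots, f_r$ have a common zero.

\section{Construction of the action}\label{sec:action}

In this section we prove Theorem \ref{th:main}(1). Put $\varepsilon = 1/(3m)$. Then $n^3 \varepsilon = 1/(3C_0)$, so any term $O(n^3\varepsilon)$ can be made small by the choice of $C_0$.

\subsection{The middle rank}

Fix parameters $\lambda = (\lambda_1, \dots, \lambda_r) \in [1, \sqrt3]^r$. Define $u \in \R^I$ by
$$u_i = \lambda_g \ \text{ for } i \in \{\bar t_g, t_g, a_g, z_g\}, \qquad u_i = 1 \ \text{ for all other } i \ne *,$$
and choose $u_* > 0$ so that $|u|^2 = 4n$. All entries of $u$ are at least $1$. Writing $e_i$ for the standard basis vectors, let
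$$c_g = (e_{t_g} - e_{\bar t_g})/\sqrt2.$$
The vectors $u, c_1, \dots, c_r$ are orthogonal, with $\pi u = u$ and $\pi c_g = -c_g$. We take
\begin{equation}\label{eq:decomp}
V^L = \R u, \qquad V^{K-2g} = \R c_g, \qquad V^K = \{u, c_1, \dots, c_r\}^\perp
\end{equation}
as the decomposition of $V_0$.

After each step we replace $u$ and $c_g$ by their images, rescaled by positive numbers to their original lengths. We discard $c_g$ when it is killed, which happens in rank $K-2g$. With this convention (\ref{eq:decomp}) describes the decomposition of $V_h$ for all $0 \le h \le K$. Abbreviating $s_k = s_k(h)$, we have
\begin{equation}\label{eq:M}
M_h = s_K \cdot 1 + \frac{s_L - s_K}{4n}\, u u^\T - \sum_{g \,:\, K-2g \ge h} (s_K - s_{K-2g})\, c_g c_g^\T.
\end{equation}

\subsection{The first two phases}

Let $0 \le h < h_1$. We have $1/K = O(\varepsilon^2)$, $h/K = O(\varepsilon)$ and $L = K(1 + 2n\varepsilon)$. Hence
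$$\frac{s_L - s_K}{s_K} = \frac{(L+1)^2 - (K+1)^2}{(K+1)^2 - (h+1)^2} = 4n\varepsilon + O(n^2\varepsilon^2), \qquad \frac{s_K - s_{K-2g}}{s_K} = O(n\varepsilon^2).$$
Thus $M_h = s_K(1 + D)$, where
$$D = \varepsilon u u^\T + O(n^2\varepsilon^2), \qquad \|D\| = O(n\varepsilon).$$
For large $C_0$ we may apply Lemma \ref{lem:small} with $\B = \B_h$. We define $E_h = \sqrt{s_K}\, R$. This matrix is invertible, satisfies $E_h^\T E_h = M_h$, and vanishes off the covering relations. Moreover
\begin{equation}\label{eq:R}
R = 1 + \varepsilon \Phi_\B(u u^\T) + O(n^2\varepsilon^2).
\end{equation}
Positivity is not needed to carry the decomposition to the next rank. So this defines $E_h$ for all $0 \le h<h_1$, continuously in $\lambda$. We check positivity in Lemma \ref{lem:u} below.

Let $v$ be one of $u, c_1, \dots, c_r$, so that $Dv = dv$ with $|d| \le \|D\|$. Its rescaled image is
$$(1+d)^{-1/2} R v = v + \bigl( \Phi_\B(D) - \tfrac12 D \bigr) v + O(\|D\|^2 |v|).$$
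Therefore passing to the next rank has the effect
\begin{equation}\label{eq:onestep}
v \mapsto v + \tfrac{\varepsilon}{2} A_\B(u) v + O(n^2\varepsilon^2 |v|), \qquad A_\B(u)_{ij} := \sgn_\B(i,j)\, u_i u_j.
\end{equation}
Since $\|A_\B(u)\| \le 4n$, this moves $v$ by $O(n\varepsilon|v|)$. In particular the whole switching phase moves each of $u, c_1, \dots, c_r$ by $O(n^3\varepsilon)$.

Now consider one round of six ranks in the rotating phase. During the round each matrix $A_\B(u)$ changes by $O(n^2\varepsilon)$. So, within the error allowed in (\ref{eq:onestep}), we may use the initial values of $u$ and $v$ in all six increments. For wires in different groups, the six values of $\sgn_\B(i,j)$ add up to zero. Within a triple they add up to $2J_{ij}$, where
$$J = \begin{bmatrix} 0 & 1 & -1 \\ -1 & 0 & 1 \\ 1 & -1 & 0 \end{bmatrix}.$$
For $x \in \R^3$ let $J(x)$ be the matrix with entries $J_{ij} x_i x_j$. Since $|v| \le 2\sqrt n$, one round has the effect
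\begin{equation}\label{eq:round}
v|_{T_g} \mapsto v|_{T_g} + \varepsilon J(u|_{T_g})\, v|_{T_g} + O(n^3\varepsilon^2),
\end{equation}
and it changes each coordinate outside the triples by $O(n^3\varepsilon^2)$.

\begin{Lemma}\label{lem:u}
For $0 \le h \le h_1$, each entry of $u$ differs from its value in rank $0$ by $O(n^3\varepsilon)$. If $C_0$ is large enough, then $E_0, \dots, E_{h_1-2}$ are steps for every $\lambda$.
\end{Lemma}

\begin{proof}
There are $m = 1/(3\varepsilon)$ rounds, so the first claim holds outside the triples. Let $\delta_j$ be the distance from $u|_{T_g}$ to $\lambda_g(1,1,1)$ after $j$ rounds. Then $\delta_0 = O(n^3\varepsilon)$. The polynomial map $x \mapsto J(x)x$ vanishes at $\lambda_g(1,1,1)$. So (\ref{eq:round}) gives an absolute constant $C$ such that
$$\delta_{j+1} \le (1 + C\varepsilon)\delta_j + Cn^3\varepsilon^2 \qquad \text{whenever } \delta_j \le 1.$$
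For large $C_0$ it follows by induction that, for all $j \le m$,
$$\delta_j \le e^{C/3}(\delta_0 + Cmn^3\varepsilon^2) = O(n^3\varepsilon).$$
By (\ref{eq:onestep}) the same bound holds within each round.

For large $C_0$ all entries of $u$ are therefore at least $1/2$. By (\ref{eq:R}), the entry of $R$ on any covering relation is at least $\varepsilon/8 - O(n^2\varepsilon^2)$, which is positive for large $C_0$.
\end{proof}

\subsection{Choosing the parameters}

\begin{Proposition}\label{prop:exact}
If $C_0$ is large enough, then there exists $\lambda$ for which every $c_g$ is supported on $\{t_g,a_g\}$ in rank $h_1$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:support}, $c_g$ remains supported on $\{\bar t_g, t_g\}$ during the switching phase and on $T_g$ during the rotating phase. We regard it as a unit vector in $\R^3$. Let $f_g(\lambda)$ be its first coordinate in rank $h_1$, which is the one on $\bar t_g$. We need a common zero of the continuous functions $f_g$.

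By (\ref{eq:round}) and Lemma \ref{lem:u}, one round sends $c_g$ to
$$\exp(\varepsilon\lambda_g^2 J)\, c_g + O(n^3\varepsilon^2).$$
The matrix here is orthogonal, so the errors from different rounds are not amplified. In rank $h_1$ we get
$$c_g = \exp(\lambda_g^2 J/3)\, c + O(n^3\varepsilon), \qquad c = (-1,1,0)^\T/\sqrt2.$$
On the plane orthogonal to $(1,1,1)$ we have $J^2 = -3$. Putting $\theta = \lambda_g^2/\sqrt3$, we find that
$$\exp(\lambda_g^2 J/3)\, c = \cos\theta \; c + \frac{\sin\theta}{\sqrt3}\, Jc.$$
The first coordinate of $Jc$ is $1/\sqrt2$. Hence
$$f_g(\lambda) = \sqrt{\tfrac23}\, \sin\Bigl( \frac{\lambda_g^2}{\sqrt3} - \arccos\tfrac12 \Bigr) + O(n^3\varepsilon),$$
uniformly in $\lambda$. The main term is less than $-1/4$ when $\lambda_g = 1$, and greater than $1/4$ when $\lambda_g = \sqrt3$. For large $C_0$ the theorem in section \ref{sec:miranda} gives a common zero.
\end{proof}

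We now fix an absolute constant $C_0$ large enough for all of the above, and choose such a $\lambda$.

\subsection{The waiting phase}

The remaining steps need not be close to scalar matrices, so we construct them differently.

\begin{Lemma}\label{lem:wait}
Let $h_1 \le h < K$. Suppose that in rank $h$ the vector $u$ has positive entries, and each surviving $c_g$ is supported on $\{t_g,a_g\}$. Then there is a step $E_h$ after which the same holds in rank $h+2$.
\end{Lemma}

\begin{proof}
For each block $B$ of $\B_h$, viewed as a subset of $P_h$, write $u|_B = w_B d_B$ with $w_B > 0$ and $|d_B| = 1$. The blocks with two elements are the $\{t_g,a_g\}$ with $K - 2g \ge h$. Since $c_g \perp u$, the vectors $d_B$ and the surviving $c_g$ form an orthonormal basis of $V_h$.

By (\ref{eq:M}), the operator $M_h$ acts on the span of the $d_B$ by the matrix $s_K \cdot 1 + \tau w w^\T$ with $s_K,\tau > 0$. Factor this as $R^\T R$ by Lemma \ref{lem:rankone}, using the order of $\B_h$.

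Let $d'_B \in V_{h+2}$ be the vector with the same coordinates as $d_B$. The one exception is when the two elements of $B$ are identified in $P_{h+2}$, in which case $d'_B$ is the corresponding basis vector. Define
$$E_h = \sum_{A \le B} R_{AB}\, d'_A d_B^\T + \sum_{g \,:\, K-2g > h} \sqrt{s_{K-2g}}\; c_g c_g^\T.$$
This map is surjective and $E_h^\T E_h = M_h$. It is block upper triangular, and its blocks $R_{AB} d'_A d_B^\T$ have positive entries. The second sum alters only the diagonal blocks with $B = \{t_g,a_g\}$ and $K - 2g > h$. Such a block equals
$$\sqrt{s_{K-2g}} \cdot 1 + \bigl( R_{BB} - \sqrt{s_{K-2g}} \bigr) d_B d_B^\T,$$
which has positive entries because $R_{BB} > \sqrt{s_K} > \sqrt{s_{K-2g}}$. So $E_h$ is a step. Finally $E_h u$ has positive entries, and each $c_g$ which is not killed keeps its coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Lemma \ref{lem:u}, Proposition \ref{prop:exact} and Lemma \ref{lem:wait} give steps $E_0, \dots, E_{K-2}$, and $u$ has positive entries in rank $K$. There $M_K$ is a positive multiple of $uu^\T$, so a positive multiple of $u^\T$ is a step $E_K$. For $K < h < L$ the spaces are one dimensional, and we take $E_h = \sqrt{s_L(h)}$. Now apply Lemma \ref{lem:middle}.
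\end{proof}

\section{Symmetric chains in $P(\Gamma)$}\label{sec:chains}

\subsection{Routing through the switches}

A {\bf setting} is a subset of the switches. Given a setting, place a token on each wire and go through $S_1, \dots, S_p$ in order. At each switch belonging to the setting, exchange the tokens on its two wires. Let $\phi(i)$ be the final position of the token which starts on $i$. The permutation $\phi$ preserves $I_0$ and fixes each $t_g$.

\begin{Lemma}\label{lem:route}
Let $v_1, \dots, v_r$ be vertices of $\Gamma$. There is a setting with $\phi(a_g) = v_g$ for all $g$ if and only if there are pairwise vertex-disjoint directed paths from $a_g$ to $v_g$. Paths of length zero are allowed.
\end{Lemma}

\begin{proof}
Given the paths, use both switches of each of their arcs. The token starting on $a_g$ then follows the $g$th path.

Conversely, suppose we are given a setting. An arc $e$ from $v$ to $w$ belongs to two switches, first $\{v,e\}$ and later $\{w,e\}$. A token which starts and ends on vertices can only enter $e$ by the first and leave by the second. So it follows a directed path. Any such token which visits a vertex $v$ is on $v$ at the moment between the switches of the arcs entering $v$ and those of the arcs leaving $v$. Hence no two of these paths meet.
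\end{proof}

\subsection{Chains stay in their blocks}

A {\bf fractional symmetric chain decomposition} is an assignment of non-negative weights to the symmetric chains, such that the chains through each element have total weight $1$. Ordinary decompositions are those with weights $0$ and $1$.

\begin{Lemma}\label{lem:blocks}
Consider a chain of positive weight in a fractional symmetric chain decomposition of $P(\Gamma)$. Suppose it passes through $x \in P_h$, where $0 \le h < K$.
\begin{enumerate}
\item If it continues to $y \in P_{h+2}$, then $x$ and $y$ lie in the same block of $\B_h$.
\item If it ends at $x$, then $x$ lies in the first block of $\B_h$.
\end{enumerate}
Moreover, the chains which end in rank $K-2g$ have total weight $1$.
\end{Lemma}

\begin{proof}
Let $Z$ be a final segment of $\B_h$ which omits the first block. Then $Z$ has the same number of elements in $P_h$ as in $P_{h+2}$, since a new identification can occur only in the first block. Every symmetric chain which meets $Z$ in rank $h+2$ also meets $Z$ in rank $h$. Comparing total weights shows that the converse holds for chains of positive weight. Letting $Z$ vary gives (1) and (2). The last claim holds because $|P_{K-2g}| - |P_{K-2g+2}| = 1$.
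\end{proof}

\subsection{Proof of Theorem \ref{th:main}(2)}

Suppose that $P(\Gamma)$ has a symmetric chain decomposition. Follow its chains downwards from rank $2p$ to rank $0$. We meet the blocks $S_1, \dots, S_p$ in this order. So by Lemma \ref{lem:blocks} the chains move according to the permutation $\phi$ of some setting. Applying $\vee$ to the decomposition, we get a second setting from the lower half, with permutation $\phi'$.

Consider the unique chain which ends in rank $K-2g$. By Lemma \ref{lem:blocks} it ends in $\{t_g,a_g\}$, and it stays there as we descend through the waiting and rotating phases. So its element $x_g$ of rank $0$ is $t_g$ or $\phi(a_g)$. The chain is symmetric, so the same argument in the lower half shows that $\pi(x_g)$ is $t_g$ or $\phi'(a_g)$.

Thus $x_g \in I_0 \cap \pi(I_0)$ is a terminal. It follows that $\phi(a_g)$ and $\phi'(a_g)$ are terminals exchanged by $\pi$, so they are $a_j$ and $z_j$ in some order, for some $j$. This holds for every $g$, so Lemma \ref{lem:route} applies to both settings. It gives a directed path from $a_g$ to $a_j$. No arc enters $a_j$, so $j = g$. By the same lemma, the classes $\{g : \phi(a_g) = z_g\}$ and $\{g : \phi'(a_g) = z_g\}$ show that $\Gamma$ is splittable.

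Conversely, suppose that $\Gamma$ is splittable. To the paths of either class, add the paths of length zero at the $a_g$ of the other class. They remain disjoint because no arc enters any $a_g$. So Lemma \ref{lem:route} gives two settings with
$$\{\phi(a_g), \phi'(a_g)\} = \{a_g, z_g\} \quad \text{for all } g.$$

Partition the upper half of $P(\Gamma)$ into chains starting in rank $0$ as follows. Between ranks $0$ and $2p$ use the first setting. After that, keep each chain on its wire. End the chain on $a_g$ in rank $K-2g$ and all the others in rank $K$. Do the same in the lower half with the second setting, and join the chains in rank $0$.

Since $\phi(a_g) = \pi\phi'(a_g)$, the chain ending in rank $K-2g$ begins in rank $-(K-2g)$. The other $n-r$ chains run from rank $-K$ to rank $K$. Extending one of them to the least and greatest elements covers the remaining ranks, and gives a symmetric chain decomposition. \qed

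\section{Applications}

\subsection{A narrow counterexample}

\begin{Corollary}\label{cor:frac}
There is a self-dual graded poset, with a least and a greatest element and at most five elements in each rank, which has a positive $\sltwo$ action but no fractional symmetric chain decomposition.
\end{Corollary}

\begin{proof}
Let $\Gamma$ have two vertices $a_1, z_1$ and no arcs, so that $I = \{a_1, z_1, t_1, \bar t_1, *\}$. By Theorem \ref{th:main}, $P(\Gamma)$ has a positive action. A fractional decomposition would contain a chain of positive weight ending in rank $K-2$. By Lemma \ref{lem:blocks} its middle element lies in $\{t_1,a_1\}$. By duality it also lies in $\{\bar t_1, z_1\}$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{th:intro}}

A proposed decomposition can be checked in polynomial time from the Hasse diagram, so the problem is in NP. By Theorem \ref{th:main}, it remains to prove the following.

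\begin{Lemma}
Deciding whether a network is splittable is NP-hard.
\end{Lemma}

\begin{proof}
We reduce from set splitting. Here we are given a family of subsets $S$ of a non-empty finite set $X$, and we ask whether $X$ can be divided into two classes so that every $S$ meets both. This problem is NP-complete by a theorem of Lov\'asz; see \cite[problem SP4]{GJ}.

Our network has a terminal pair $(a_x,z_x)$ for each $x \in X$, and two terminal pairs $(a_S,z_S)$ and $(a'_S,z'_S)$ for each $S$. Its other vertices are $b_S$ for each $S$, and $o_{x,S}$ for each $x \in S$. For each $x$ we draw a directed path from $a_x$ to $z_x$ through all the vertices $o_{x,S}$. For each $S$ we draw the arcs
$$a_S \to b_S, \quad a'_S \to b_S, \qquad b_S \to o_{x,S}, \quad o_{x,S} \to z_S, \quad o_{x,S} \to z'_S \quad (x \in S).$$
This graph is acyclic, and the path we drew is the only one from $a_x$ to $z_x$.

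Suppose that the network is splittable, and divide $X$ according to the classes of the pairs $(a_x,z_x)$. The two paths belonging to $S$ both pass through $b_S$, so they are in different classes. Each of them then visits some $o_{x,S}$, and this $x$ must be in the class opposite to that path. So $S$ meets both classes.

Conversely, suppose that each $S$ has an element $x$ in the first class and an element $x'$ in the second. Put $(a_S,z_S)$ in the first class, with the path through $b_S$ and $o_{x',S}$. Put $(a'_S,z'_S)$ in the second class, with the path through $b_S$ and $o_{x,S}$. Put each pair $(a_y,z_y)$, for $y \in X$, in the class of $y$. The paths in each class are pairwise disjoint.
\end{proof}

The reduction only has to write down $P(\Gamma)$. It does not compute the parameters $\lambda$ or the action.

\subsection{Completely saturated partitions}

Let $d_j$ be the largest size of a union of $j$ antichains in a finite poset. Every partition into chains $C$ satisfies $\sum_C \min(|C|,j) \ge d_j$. Greene and Kleitman \cite{GK} proved that for each $j$ some partition attains equality. A partition which attains equality for all $j$ at once is called {\bf completely saturated}.

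\begin{Corollary}
Deciding whether a poset has a completely saturated chain partition is NP-hard, even for posets with a positive $\sltwo$ action.
\end{Corollary}

\begin{proof}
These posets are Peck, so it suffices to recall why, in a Peck poset, the completely saturated partitions are the symmetric chain decompositions. For $j \le L+1$, any $j$ consecutive ranks placed as centrally as possible have total size $d_j$. So a partition is completely saturated if and only if each of its chains $C$ has exactly $\min(|C|,j)$ elements in every such set of ranks. Symmetric chains have this property.

Conversely, take $j = |C|$. If there were two central placements of $j$ ranks, then $C$ would lie in their intersection, which has only $j-1$ ranks. So there is one placement, it is symmetric, and $C$ meets each of its ranks.
\end{proof}

\end{document}
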